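\documentclass[reqno,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\tP}{\mathrm{P}}
\newcommand{\tF}{\mathrm{F}}
\newcommand{\tD}{\mathrm{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\go}{\gamma_{\otimes}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{Non-Commutative Entropic Optimal Transport in Infinite Dimensions: Duality and the Exact Rate of the Sinkhorn Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

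\begin{document}
\maketitle

\begin{abstract}
We study the free energy of a composite quantum system with prescribed marginals on separable Hilbert spaces. For unbounded interactions dominated by integrable one-body terms, we prove duality, existence and uniqueness of the Kantorovich potentials, and the Gibbs form of the minimizer. The marginals may have infinite entropy. The main tool is a dimension-free $L^2$ estimate on the potentials, which fails in every $L^r$ with $r>2$. For bounded interactions, we show that the non-commutative Sinkhorn algorithm converges in any dimension, and that its worst-case error after $k$ iterations is exactly of order $1/(k\log k)$. The duality theorem also holds for bosons and fermions. In particular, every one-body density matrix of finite kinetic energy with occupation numbers in $(0,1)$ is $v$-representable for the Coulomb interaction at positive temperature.
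\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the equilibrium of a quantum system whose $N\ge2$ subsystems are held in prescribed states. Let $\fh=\fh_1\otimes\dots\otimes\fh_N$ be a product of separable Hilbert spaces, let $\bm\gamma=(\gamma_1,\dots,\gamma_N)$ be states (density matrices) on the factors, and put $\go=\gamma_1\otimes\dots\otimes\gamma_N$. For a Hamiltonian $H$ and a temperature $\ep>0$ we consider
\begin{equation}\label{eq:primal}
\fF^\ep(\bm\gamma)=\inf_{\Gamma\mapsto\bm\gamma}\tF(\Gamma),\qquad \tF(\Gamma)=\Tr(H\Gamma)+\ep S(\Gamma|\go).
\end{equation}
Here $\Gamma\mapsto\bm\gamma$ means that the state $\Gamma$ has marginals $\tP_i\Gamma=\gamma_i$, and $S(\rho|\sigma)=\Tr\rho(\log\rho-\log\sigma)$. If the marginals have finite entropy, $\tF$ differs by a constant from the free energy $\Tr(H\Gamma)+\ep\Tr(\Gamma\log\Gamma)$.

Feliciangeli, Gerolin and Portinale \cite{FGP} treated \eqref{eq:primal} as an entropic optimal transport problem. In finite dimensions they proved duality, obtained optimal potentials $U_i$ with $\Gamma^\ep=\exp((\bigoplus_iU_i-H)/\ep)$, and showed that a non-commutative Sinkhorn algorithm converges, without a rate. Our aim is to remove the restriction on the dimension and to determine the rate.

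Both questions depend on a priori estimates for $u_i=U_i-\ep\log\gamma_i$. In the commutative theory these functions are bounded in terms of the cost alone \cite{DMG}. The same two-sided bound is stated for matrices in \cite[Proposition 3.1]{FGP} (we always quote the arXiv version). Its proof compares exponentials as operators, and we show that the bound already fails for two qubits. The finite-dimensional duality and convergence theorems are unaffected, as they also follow from coercivity \cite{CGMP}. What is true is an operator bound from above together with an $L^2$ bound. We derive the latter from Kim's operator extension of strong subadditivity \cite{Kim}.

The work following \cite{FGP} has, to our knowledge, remained finite-dimensional at positive temperature. Caputo, Gerolin, Monina and Portinale \cite{CGMP} allow general convex regularizations and prove qualitative convergence of the Sinkhorn iterations. Randig and von Renesse \cite{RvR} prove geometric convergence of a block gradient method, with constants depending on the dimensions and on the smallest eigenvalues of the marginals. At zero temperature, duality in infinite dimensions is due to Caglioti, Golse and Paul \cite{CGP} for the quadratic cost; see also \cite{GL} for barycenters with unbounded costs. From \cite{CGP} we take the idea of regarding potentials as quadratic forms attached to the marginals.

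For bounded costs, the commutative Sinkhorn algorithm converges geometrically, at a rate independent of the marginals \cite{FL,Car}. We prove that no such statement holds for quantum states, and we identify the rate that replaces it. Our first bound, of order $1/k$, follows a scheme familiar from the commutative case \cite{DGK,GN,Pey}: the gap is controlled by the error in the marginals, and that error by the progress made in one iteration. The further factor $1/\log k$ requires a different argument.

\subsection*{Symmetry constraints and one-body reduced density matrix functional theory}

For identical particles, dual attainment is the $v$-representability problem: is a given $\gamma$ the marginal of the Gibbs state of some non-local one-body potential? For finite basis sets this is answered in \cite{GR,FGP,SG}, and the difficulties of an infinite basis are discussed in \cite{GR}. We answer it in the canonical ensemble with an infinite-dimensional one-particle space.

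\subsection*{Organisation of the paper}

Section \ref{sec:main} states the results, and Section \ref{sec:prem} contains the a priori estimates and the approximation scheme. Duality is proved in Section \ref{sec:dual}. The Sinkhorn algorithm and the two-qubit example occupy Section \ref{sec:sink}. Section \ref{sec:sym} treats bosons and fermions.

\section{Contributions and statements of the main results}\label{sec:main}

There are three main results:
\begin{itemize}
\item Theorem \ref{theo:dual} extends \cite[Theorem 2.1]{FGP} to separable Hilbert spaces and unbounded Hamiltonians. It includes an a priori estimate, whose exponent is optimal by Proposition \ref{prop:sharp}.
\item Theorem \ref{theo:sink} extends \cite[Theorem 2.2]{FGP} to separable Hilbert spaces and gives matching upper and lower bounds on the rate.
\item Theorem \ref{theo:sym} is the duality theorem for bosons and fermions.
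\end{itemize}

\subsection{Duality and Kantorovich potentials}

Every coupling is supported in the tensor product of the supports of the marginals. We may therefore assume that each $\gamma_i$ is \emph{faithful}, that is, has trivial kernel. Write $\gamma_i=\sum_k\lambda^i_k|e^i_k\rangle\langle e^i_k|$. Let $\cD_i$ be the linear span of the $e^i_k$ and $\cD$ the algebraic tensor product of the $\cD_i$. Let $\Pi^i_n$ be the projection onto the span of the $e^i_k$ with $k\le n$, and put $\Pi_n=\bigotimes_i\Pi^i_n$. Operators on one factor are identified with their extensions to $\fh$, and $\bigoplus_iu_i$ is the sum of these extensions.

A Hermitian form $u$ on $\cD_i$ is a matrix $(u_{kl})$. Dropping the index $i$, we say that
\begin{itemize}
\item $u\in L^1(\gamma)$ if the matrix $(\sqrt{\lambda_k}\,u_{kl}\sqrt{\lambda_l})$ is of trace class; we then put $\Tr(u\gamma)=\sum_k\lambda_ku_{kk}$;
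\item $u\in L^2(\gamma)$ if $\|u\|_\gamma^2:=\sum_{k,l}\lambda_k|u_{kl}|^2<\infty$.
\end{itemize}
Thus $L^1(\gamma)$ consists of the differences of non-negative forms with $\sum_k\lambda_ku_{kk}<\infty$. Moreover $L^2(\gamma)\subset L^1(\gamma)$, and the elements of $L^2(\gamma_i)$ are symmetric operators on $\cD_i$. We use two hypotheses.
\begin{itemize}
\item[(A1)] $H$ is a Hermitian form on $\cD$, and $\pm H\le\bigoplus_ih_i$ for some $0\le h_i\in L^1(\gamma_i)$.
\item[(A2)] $H$ is a symmetric operator on $\cD$, and $\|H\phi\|^2\le\langle\phi,\bigoplus_ig_i\,\phi\rangle$ on $\cD$ for some $0\le g_i\in L^1(\gamma_i)$.
\end{itemize}
Hypothesis (A2) implies (A1), with $h_i=(1+g_i)/2$. Hypothesis (A1) is the analogue of the usual condition for attainment in Kantorovich duality, and it covers the quadratic cost of \cite{CGP} for marginals with finite second moments. Under (A1), the energy of a coupling is $\Tr(H\Gamma)=\lim_n\Tr(H\Pi_n\Gamma\Pi_n)$; the limit exists by Lemma \ref{lem:energy}.

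For $\bm u\in\prod_iL^1(\gamma_i)$ consider the form
\[
T_{\bm u}=-\log\go+\ep^{-1}\Big(H-\bigoplus\nolimits_iu_i\Big)\quad\text{on }\cD,
\]
and its compression $T_{\bm u,n}$ to $\ran\Pi_n$. With exponentials taken on $\ran\Pi_n$, set
\[
Z_n(\bm u)=\Tr e^{-T_{\bm u,n}},\qquad G_{\bm u,n}=e^{-T_{\bm u,n}}/Z_n(\bm u),\qquad Z(\bm u)=\sup_nZ_n(\bm u).
\]
If $Z(\bm u)<\infty$, the states $G_{\bm u,n}$ converge in trace norm (Lemma \ref{lem:gibbs}). We call their limit $G_{\bm u}$ the \emph{Gibbs state} of $\bm u$. The dual problem is
\begin{equation}\label{eq:dual}
\fD^\ep(\bm\gamma)=\sup_{u_i\in L^1(\gamma_i)}\tD(\bm u),\qquad \tD(\bm u)=\sum_i\Tr(u_i\gamma_i)-\ep\log Z(\bm u).
\end{equation}
Adding a constant to some $u_i$ changes neither $\tD$ nor $G_{\bm u}$. In finite dimensions, \eqref{eq:dual} is the dual problem of \cite{FGP}, shifted by the same constant as the primal one, after substituting $U_i=u_i+\ep\log\gamma_i$ and optimizing over an additive constant. For bounded $H$ we write $\omega=\max\operatorname{spec}H-\min\operatorname{spec}H$.

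\begin{theo}[Duality]\label{theo:dual}
Assume \textup{(A1)}.
\begin{itemize}
\item[(i)] $\fF^\ep(\bm\gamma)=\fD^\ep(\bm\gamma)$, and this value is finite.
\item[(ii)] The dual problem has a maximizer $\bm u^\ep$. Each $u_i^\ep$ is unique up to an additive constant.
\item[(iii)] The primal problem has a unique minimizer $\Gamma^\ep$. It is faithful and equals $G_{\bm u^\ep}$.
\item[(iv)] Under \textup{(A2)}, $u^\ep_i\in L^2(\gamma_i)$ and $\Gamma^\ep=e^{-T}/\Tr e^{-T}$, where $T$ is the Friedrichs extension of the operator $T_{\bm u^\ep}$.
\item[(v)] If $H$ is bounded, the constants can be chosen so that
\begin{equation}\label{eq:regular}
u_i^\ep\le0\qquad\text{and}\qquad\|u_i^\ep\|_{\gamma_i}\le\omega\qquad\text{for all }i.
\end{equation}
\end{itemize}
\end{theo}

The bound \eqref{eq:regular} is independent of $N$, $\ep$, the dimensions and the marginals. Its exponent cannot be raised.

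\begin{prop}[Optimality of the estimate]\label{prop:sharp}
Fix $\ep,\omega>0$. There is a Hamiltonian on $\mathbb C^2\otimes\mathbb C^2$ of oscillation $\omega$ with the following property. For $\gamma_1=\gamma_2=\operatorname{diag}(1-p,p)$, the two eigenvalues of $u_1^\ep$ differ by at least $(\frac14-o(1))\,\omega/\sqrt p$ as $p\to0$. In particular $\inf_{c\in\mathbb R}\Tr(\gamma_1|u_1^\ep-c|^r)\to\infty$ for every $r>2$.
\end{prop}

\subsection{The Sinkhorn algorithm}

Let $H$ be bounded. Start from any $\bm u^{(0)}\in\prod_iL^2(\gamma_i)$ with $Z(\bm u^{(0)})<\infty$, for example $\bm u^{(0)}=0$. As in \cite{FGP}, we obtain $\bm u^{(k+1)}$ from $\bm u^{(k)}$ by maximizing $\tD$ successively over $u_1\in L^2(\gamma_1),\dots,u_N\in L^2(\gamma_N)$. Put
\[
\Gamma^{(k)}=G_{\bm u^{(k)}},\qquad\delta_k=\fD^\ep(\bm\gamma)-\tD(\bm u^{(k)}).
\]

\begin{theo}[Exact worst-case rate]\label{theo:sink}
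Let $H$ be bounded.
\begin{itemize}
\item[(i)] Each partial maximization has a solution, unique up to a constant. After the $i$-th one, the Gibbs state has $i$-th marginal $\gamma_i$.
\item[(ii)] For all $k\ge1$,
\[
\frac\ep2\|\Gamma^\ep-\Gamma^{(k)}\|_1^2\le\ep S(\Gamma^\ep|\Gamma^{(k)})\le\delta_k\le\frac{16N^3\omega^2}{\ep k}.
\]
If all potentials are normalized by $\Tr(u_i\gamma_i)=0$, then $u_i^{(k)}\to u_i^\ep$ entrywise.
\item[(iii)] For all $k\ge2$ we have $\delta_k\le C\ep/(k\log k)$, where $C$ depends only on $N$ and $\omega/\ep$.
\item[(iv)] Let $N=2$ and $\ep,\omega>0$. There is a two-qubit Hamiltonian of oscillation $\omega$ such that, for every large $k$, some pair of marginals gives
\[
\ep S(\Gamma^\ep|\Gamma^{(k)})=\delta_k\ge\frac{c\,\omega^2}{\ep\,k\log k}
\]
when $\bm u^{(0)}=0$. Here $c>0$ is an absolute constant.
\end{itemize}
\end{theo}

Adding one-dimensional factors extends (iv) to every $N\ge2$. The marginals in (iv) depend on $k$. Thus (iii) and (iv) determine the best rate that holds uniformly in the marginals.

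\subsection{The symmetric case}

Let all $\fh_i$ equal one infinite-dimensional space $\fh_0$, let all $\gamma_i$ equal a faithful state $\gamma$, and let $H$ be permutation invariant. Denote by $\fh_+$ and $\fh_-$ the symmetric and antisymmetric subspaces of $\fh$. In the bosonic ($+$) and fermionic ($-$) problems, $\Gamma$ is a state on $\fh_\pm$, all $u_i$ equal one $u\in L^1(\gamma)$, and $T_{\bm u}$ is restricted to $\cD\cap\fh_\pm$.

\begin{theo}[Bosonic and fermionic duality]\label{theo:sym}
Assume \textup{(A1)}. Statements \textup{(i)--(iv)} of Theorem \ref{theo:dual} hold for bosons. They hold for fermions if all eigenvalues of $\gamma$ are less than $1/N$. If some eigenvalue is at least $1/N$, then $\gamma$ is not the marginal of any fermionic Gibbs state $G_{\bm u}$.
\end{theo}

\begin{rem}[Coulomb systems]
Let $\fh_0=L^2(\mathbb R^3;\mathbb C^2)$ and $H=\sum_{i<j}|x_i-x_j|^{-1}$, and assume $\Tr(-\Delta\gamma)<\infty$. Hardy's inequality gives (A2) with $g_i=-C_N\Delta$. If the occupation numbers $N\lambda_k$ lie in $(0,1)$, then $\gamma$ is the marginal of the canonical Gibbs state of the Friedrichs extension of $\bigoplus_iA+H$, where $A=-\ep\log\gamma-u^\ep$. The non-local external potential is the form $v=A+\Delta$. It is unique up to a constant in the class $-\ep\log\gamma+L^1(\gamma)$.
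\end{rem}

\section{Preliminaries and a priori estimates}\label{sec:prem}

From now on $\ep=1$; the general case follows on dividing $H$ and $\bm u$ by $\ep$. A bounded $H$ is normalized by $0\le H\le\omega$. We write $\|\cdot\|$ for the operator norm, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the Hilbert--Schmidt product and norm, and $\|A\|_\rho=\|A\rho^{1/2}\|_2$.

We use the following standard facts \cite{OP}. The relative entropy is jointly lower semicontinuous in trace norm and decreases under partial traces and pinchings. It dominates both $\frac12\|\rho-\sigma\|_1^2$ and $\|\rho^{1/2}-\sigma^{1/2}\|_2^2$, and $S(\rho|\sigma)\le\log M$ if $\rho\le M\sigma$. The logarithm is operator monotone and satisfies Jensen's inequality $J^*(\log A)J\le\log(J^*AJ)$ for isometries $J$.

\subsection{Dimension-free estimates}

In this subsection all spaces are finite-dimensional. For faithful states $\rho,\sigma$, let $x_{\sigma,\rho}$ be the self-adjoint map $\eta\mapsto(\log\sigma)\eta-\eta\log\rho$ on matrices.

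\begin{lemma}\label{lem:CS}
Let $x=x_{\sigma,\rho}$, with negative part $x_-$. For every matrix $\eta$,
\[
|\langle\eta,(\log\sigma-\log\rho)\rho^{1/2}\rangle|^2\le S(\rho|\sigma)\,\langle\eta,(2+x_-)\eta\rangle.
\]
\end{lemma}

\begin{proof}
We have $x\rho^{1/2}=(\log\sigma-\log\rho)\rho^{1/2}$ and $\langle\rho^{1/2},(e^x-1-x)\rho^{1/2}\rangle=S(\rho|\sigma)$. Apply the Cauchy--Schwarz inequality and the scalar bound $t^2\le(2+t_-)(e^t-1-t)$.
\end{proof}

The next inequality is essentially a special case of \cite{Kim}. We include its proof, which is Petz's argument for monotonicity \cite{Petz}.

\begin{lemma}\label{lem:kim}
Let $\Gamma$ be a state on $\mathfrak k\otimes\mathfrak k'$ with faithful first marginal $\alpha$, and let $\sigma$ be a faithful state on $\mathfrak k'$. For every $w\ge0$ on $\mathfrak k$,
\[
\Tr\big[w\,\Gamma\,(\log\Gamma-\log(\alpha\otimes\sigma))\big]\ge0.
\]
\end{lemma}

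\begin{proof}
By continuity we may take $\Gamma$ faithful. The map $J:Y\alpha^{1/2}\mapsto(Y\otimes1)\Gamma^{1/2}$ is an isometry, and $J^*\exp(x_{\alpha\otimes\sigma,\Gamma})J=\exp(x_{\alpha,\alpha})$. Hence $J^*x_{\alpha\otimes\sigma,\Gamma}J\le x_{\alpha,\alpha}$. Evaluate both sides at $w^{1/2}\alpha^{1/2}$ and cancel the common term $\Tr(\alpha w^{1/2}(\log\alpha)w^{1/2})$. This leaves $\Tr(w\Gamma\log\sigma)-\Tr(w\Gamma\log\Gamma)\le-\Tr(w\alpha\log\alpha)$, which is the claim.
\end{proof}

\begin{prop}[A priori estimate]\label{prop:apriori}
Let $\Gamma=\exp(-A\otimes1-1\otimes A'+B)$ be a state, where $A,A'$ are Hermitian, $\Tr e^{-A'}=1$ and $B\ge0$. Let $\alpha$ be its first marginal and put $w=A+\log\alpha$. Then
\[
w\ge0,\qquad\Tr(w\alpha)\le\Tr(B\Gamma),\qquad\|w\|_\alpha\le\|B\|_\Gamma.
\]
\end{prop}

\begin{proof}
With $\sigma=e^{-A'}$ we have $\log\Gamma-\log(\alpha\otimes\sigma)=B-w$. For any state $\rho$ on the first factor,
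\[
S(\rho|\alpha)\le S(\rho\otimes\sigma|\Gamma)=S(\rho|\alpha)+\Tr(w\rho)-\Tr\big(B(\rho\otimes\sigma)\big).
\]
Thus $w\ge0$. The second bound is the inequality $S(\Gamma|\alpha\otimes\sigma)\ge0$. Finally, Lemma \ref{lem:kim} gives $\|w\|_\alpha^2\le\Tr(w\Gamma B)\le\|w\|_\alpha\|B\|_\Gamma$.
\end{proof}

\subsection{Truncations and Gibbs states}

For $c\ge1$ let $\cC_c$ be the set of states with $\tP_i\Gamma\le c\gamma_i$ for all $i$. On $\cC_c$ we have $\Tr(1-\Pi_n)\Gamma\to0$ uniformly, so $\cC_c$ is compact in trace norm. Put $\Gamma_n=\Pi_n\Gamma\Pi_n/\Tr(\Pi_n\Gamma)$.

\begin{lemma}\label{lem:energy}
Let $K$ be a form satisfying \textup{(A1)}. Then $\Tr(K\Gamma_n)$ converges uniformly on $\cC_c$ to a continuous function $\Tr(K\Gamma)$. If $K=\bigoplus_iu_i$ with $u_i\in L^1(\gamma_i)$, then $\Tr(K\Gamma)=\sum_i\lim_n\Tr(u_i\Pi^i_n(\tP_i\Gamma)\Pi^i_n)$. Moreover $S(\Gamma_n|\go)\to S(\Gamma|\go)$.
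\end{lemma}

\begin{proof}
For a multi-index $\bm n$ put $\xi_{\bm n}=(\bigotimes_i\Pi^i_{n_i})\Gamma^{1/2}$, and let $|\xi|_i^2=\Tr(\xi^*h_i\xi)$. For $0\le l\le n_i$,
\[
|(1-\Pi^i_l)\xi_{\bm n}|_i^2\le c\sum_{k>l}\lambda^i_k(h_i)_{kk}.
\]
On $\ran\Pi^i_l$ the form $h_i$ is bounded, and $\xi_{\bm n}\to\Gamma^{1/2}$ in $\|\cdot\|_2$ uniformly on $\cC_c$ as $\min_in_i\to\infty$. Hence $(\xi_{\bm n})$ is uniformly bounded and uniformly Cauchy for each seminorm $|\cdot|_i$. By (A1), $|\Tr(\xi^*K\xi')|^2\le\sum_i|\xi|_i^2\cdot\sum_i|\xi'|_i^2$, and the first claim follows. For the second, take $K=u_i$ and send the $n_j$ with $j\ne i$ to infinity first.

With $t_n=\Tr(\Pi_n\Gamma)\to1$, pinching by $\Pi_n$ gives
\[
t_nS(\Gamma_n|\go)+t_n\log t_n+(1-t_n)\log(1-t_n)\le S(\Gamma|\go).
\]
Lower semicontinuity gives the opposite bound in the limit.
\end{proof}

\begin{lemma}\label{lem:gibbs}
The sequence $Z_n(\bm u)$ is non-decreasing. If $Z(\bm u)<\infty$, then:
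\begin{itemize}
\item[(a)] $G_{\bm u,n}$ converges in trace norm to a faithful state $G_{\bm u}$.
\item[(b)] If $T_{\bm u}$ is a symmetric operator on $\cD$, it is bounded below, and its Friedrichs extension $T$ satisfies $G_{\bm u}=e^{-T}/Z(\bm u)$.
\item[(c)] For every $\Gamma\mapsto\bm\gamma$,
\begin{equation}\label{eq:weak}
\tF(\Gamma)-\tD(\bm u)=\lim_nS(\Gamma_n|G_{\bm u,n})\ge S(\Gamma|G_{\bm u}).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For $m\le n$ we have $S(G_{\bm u,m}|G_{\bm u,n})=\log(Z_n/Z_m)$. This gives monotonicity and shows that $G_{\bm u,n}$ is a Cauchy sequence. For a unit vector $\phi\in\cD$, lower semicontinuity gives
\[
0\le S(|\phi\rangle\langle\phi|\,|\,G_{\bm u})\le\langle\phi,T_{\bm u}\phi\rangle+\log Z<\infty.
\]
Thus $T_{\bm u}$ is bounded below and $\cD\perp\ker G_{\bm u}$, which proves (a).

In (b), $\cD$ is a form core for $T$. By the min-max principle the eigenvalues of $T_{\bm u,n}$ decrease to the min-max values of $T$, so $\Tr e^{-T}=Z$. Therefore $S(G_{\bm u,n}|e^{-T}/Z)=\log(Z/Z_n)\to0$.

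For (c), note that every state $\rho$ on $\ran\Pi_n$ satisfies
\begin{equation}\label{eq:identity}
S(\rho|G_{\bm u,n})=\tF(\rho)-\sum_i\Tr(u_i\rho)+\log Z_n(\bm u).
\end{equation}
Take $\rho=\Gamma_n$ and use Lemma \ref{lem:energy}.
\end{proof}

\subsection{The truncated dual problem}\label{sec:trunc}

Let $H_n$ be the compression of $H$ to $\ran\Pi_n$. Put $\gamma_i^n=\Pi^i_n\gamma_i/\Tr(\Pi_n^i\gamma_i)$ and
\[
\tD_n(\bm u)=\sum_i\Tr(u_i\gamma_i^n)-\log Z_n(\bm u).
\]
Up to a constant, this is the dual functional of the finite-dimensional problem with data $H_n,\gamma_i^n$. We take $n$ so large that $\gamma_i^n\le2\gamma_i$. For fixed $\bm u$ we have $\tD_n(\bm u)\to\tD(\bm u)$.

Apply \eqref{eq:identity} with the faithful state $\rho=\bigotimes_i\gamma_i^n$. It shows that $-\log G_{\bm u,n}\ge0$ stays bounded on the superlevel sets of $\tD_n$. Hence $\tD_n$ attains its maximum, both jointly and in each variable separately. Optimality in $u_i$ is the equation $\tP_iG_{\bm u,n}=\gamma_i^n$.

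Suppose that this equation holds and that $B=\bigoplus_jb_j-H_n\ge0$ for some Hermitian matrices $b_j$. Proposition \ref{prop:apriori}, applied to the $i$-th factor against all the others, shows that after adding a constant to $u_i$,
\begin{equation}\label{eq:bounds}
u_i=b_i-w_i,\qquad w_i\ge0,\qquad\Tr(w_i\gamma_i^n)\le\Tr(BG_{\bm u,n}),\qquad\|w_i\|_{\gamma_i^n}\le\|B\|_{G_{\bm u,n}}.
\end{equation}

\begin{lemma}[Compactness]\label{lem:usc}
Let $b_i\in L^1(\gamma_i)$, and let $u_i^n=b_i-w_i^n$ on $\ran\Pi^i_n$, where $w_i^n\ge0$ and $\sup_n\Tr(w_i^n\gamma_i^n)<\infty$. Then a subsequence of $\bm u^n$ converges entrywise to some $\bm u\in\prod_iL^1(\gamma_i)$, and along it $\limsup_n\tD_n(\bm u^n)\le\tD(\bm u)$.
\end{lemma}

\begin{proof}
Each diagonal entry of $w_i^n$ is bounded in $n$, hence by positivity so is every entry. Extract an entrywise limit $w_i\ge0$. Fatou's lemma gives $\Tr(w_i\gamma_i)\le\liminf\Tr(w_i^n\gamma_i^n)$, and dominated convergence gives $\Tr(b_i\gamma_i^n)\to\Tr(b_i\gamma_i)$. Finally, for each $m$ we have $Z_m(\bm u)=\lim_nZ_m(\bm u^n)\le\liminf_nZ_n(\bm u^n)$.
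\end{proof}

\section{Multi-marginal duality in infinite dimensions}\label{sec:dual}

This section proves Theorem \ref{theo:dual}.

\subsection{Existence and regularity of the optimizers}\label{sec:exist}

Let $\bm u^n$ maximize $\tD_n$ and put $G^n=G_{\bm u^n,n}$. Then $G^n$ has marginals $\gamma_i^n$, so $G^n\in\cC_2$, and \eqref{eq:identity} gives $\tD_n(\bm u^n)=\tF(G^n)$. Use \eqref{eq:bounds} with $b_j$ the compression of $h_j$. Since $\Tr(BG^n)\le4\sum_j\Tr(h_j\gamma_j)$, Lemma \ref{lem:usc} applies.

Along a subsequence, $\bm u^n\to\bm u$ entrywise and $G^n\to\Gamma$ in trace norm, where $\Gamma\mapsto\bm\gamma$. By Lemma \ref{lem:energy}, $\tF$ is lower semicontinuous and bounded below on $\cC_2$. Hence
\begin{equation}\label{eq:chain}
\tF(\Gamma)\le\liminf_n\tF(G^n)\le\limsup_n\tD_n(\bm u^n)\le\tD(\bm u).
\end{equation}
In particular $Z(\bm u)<\infty$. By \eqref{eq:weak}, equality holds throughout, $\Gamma$ and $\bm u$ are optimal, and every minimizer equals $G_{\bm u}$. This proves (i), (iii) and the existence part of (ii). The argument applies to every subsequence, so we also have
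\begin{equation}\label{eq:values}
\max\tD_n\longrightarrow\fD^1(\bm\gamma).
\end{equation}

If $0\le H\le\omega$, choose $h_j=\omega/N$. Then $\|B\|\le\omega$, and (v) follows from \eqref{eq:bounds} and Fatou's lemma.

Assume now (A2), and let $g_{j,n}$ be the compression of $g_j$. We have
\[
H_n^2\le\bigoplus_jg_{j,n}\le\Big(\bigoplus_jg_{j,n}^{1/2}\Big)^2,\qquad\text{hence}\qquad H_n\le\bigoplus_jg_{j,n}^{1/2}.
\]
Apply \eqref{eq:bounds} with $b_j=g_{j,n}^{1/2}$. Both $\|b_j\|_{\gamma_j^n}$ and $\|B\|_{G^n}$ are bounded in $n$. So $\|u_i^n-c_i^n\|_{\gamma_i^n}$ is bounded for suitable constants $c_i^n$. These constants are bounded, because the entry $(u_i^n)_{11}$ converges. Fatou's lemma gives $u_i\in L^2(\gamma_i)$, and Lemma \ref{lem:gibbs}(b) completes the proof of (iv).

\subsection{Uniqueness of the potentials}\label{sec:unique}

Let $\bm u,\bm u'$ be two maximizers, normalized by $Z(\bm u)=Z(\bm u')=1$. Put $v_i=u_i-u_i'$ and $V=\bigoplus_iv_i$, and let $\Gamma$ be the minimizer. By \eqref{eq:weak}, both $S(\Gamma_n|G_{\bm u,n})$ and $S(\Gamma_n|G_{\bm u',n})$ tend to zero. Since $V$ is only known to be a form, we first show that it is an operator.

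\smallskip\noindent\emph{Step 1: $v_i$ commutes with $\gamma_i$.} Let $X$ be a Hermitian matrix on $\ran\Pi^i_m$, extended by zero, and put $\Gamma^t=e^{itX}\Gamma e^{-itX}$. This state lies in some $\cC_c$. For $n\ge m$,
\[
S((\Gamma^t)_n|G_{\bm u,n})=S(\Gamma_n|G_{\bm u,n})+\Tr\big[((\Gamma^t)_n-\Gamma_n)T_{\bm u}\big].
\]
The last term is a trigonometric polynomial in $t$ whose frequencies lie in a finite set independent of $n$. It converges for each $t$, by Lemma \ref{lem:energy} and because $e^{-itX}(\log\gamma_i)e^{itX}-\log\gamma_i$ is bounded. Its limit $f_{\bm u}(t)$ is therefore smooth and non-negative, with $f_{\bm u}(0)=0$. So $f_{\bm u}'(0)=0$, and the same holds for $\bm u'$. On the other hand,
\[
f_{\bm u'}(t)-f_{\bm u}(t)=\Tr\big[v_i(e^{itX}\gamma_ie^{-itX}-\gamma_i)\big].
\]
Hence $\Tr(v_i[X,\gamma_i])=0$ for all such $X$, that is, $(\lambda^i_k-\lambda^i_l)(v_i)_{kl}=0$. The eigenspaces of $\gamma_i$ are finite-dimensional, so $V$ maps $\cD$ into $\cD$.

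\smallskip\noindent\emph{Step 2: $V=0$.} Let $\phi\in\cD$ be a unit vector. Apply Lemma \ref{lem:CS} with $\rho=\Gamma_n$, $\sigma=G_{\bm u,n}$ and $\eta=|\phi\rangle\langle\phi'|$, for all unit vectors $\phi'\in\ran\Pi_n$. Since $\log\rho\le0$ and $\log\sigma\le0$, the map $x_-$ is dominated by left multiplication by $-\log\sigma$. We obtain
\[
\big\|\Gamma_n^{1/2}(\log G_{\bm u,n}-\log\Gamma_n)\phi\big\|^2\le S(\Gamma_n|G_{\bm u,n})\big(2+\langle\phi,T_{\bm u}\phi\rangle\big)\longrightarrow0.
\]
The same holds for $\bm u'$. Subtracting gives $\Gamma^{1/2}V\phi=0$. As $\Gamma$ is faithful, $V=0$, and so every $v_i$ is a constant. \qed

\section{Convergence of the non-commutative Sinkhorn algorithm}\label{sec:sink}

In Sections \ref{sec:step}--\ref{sec:log} we assume $0\le H\le\omega$. We call $u_i$ \emph{regular} if $u_i\le0$ and $\|u_i\|_{\gamma_i}\le\omega$.

\subsection{One step of the algorithm}\label{sec:step}

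The following lemma contains Theorem \ref{theo:sink}(i).

\begin{lemma}\label{lem:step}
Let $\bm u\in\prod_jL^2(\gamma_j)$ with $Z(\bm u)<\infty$, and fix $i$. Among the tuples obtained by varying $u_i$ in $L^2(\gamma_i)$ there is a maximizer $\bm u'$ of $\tD$. Its component $u_i'$ is unique up to a constant and can be chosen regular. Moreover, there are faithful states $\hat G^n$ on $\ran\Pi_n$ with
\begin{equation}\label{eq:step}
S(\hat G^n|G_{\bm u,n})\to\tD(\bm u')-\tD(\bm u),\qquad S(\hat G^n|G_{\bm u',n})\to0.
\end{equation}
Finally, $\tP_iG_{\bm u'}=\gamma_i$ and $S(G_{\bm u'}|G_{\bm u})\le\tD(\bm u')-\tD(\bm u)$.
\end{lemma}

\begin{proof}
Let $\bm u^n$ maximize $\tD_n$ in the $i$-th variable, and put $\hat G^n=G_{\bm u^n,n}$. Then $\tP_i\hat G^n=\gamma_i^n$. So every competitor $\tilde{\bm u}$ satisfies
\begin{equation}\label{eq:pyth}
\tD_n(\bm u^n)-\tD_n(\tilde{\bm u})=S(\hat G^n|G_{\tilde{\bm u},n})\ge0.
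\end{equation}
By \eqref{eq:bounds} we may assume $u_i^n\le0$ and $\|u_i^n\|_{\gamma_i^n}\le\omega$. Lemma \ref{lem:usc} gives a limit point $\bm u'$, with $u_i'$ regular, such that $\tD(\bm u')\ge\limsup\tD_n(\bm u^n)\ge\tD(\tilde{\bm u})$ for all competitors. Thus $\bm u'$ is a maximizer. This applies to every subsequence, so $\tD_n(\bm u^n)\to\tD(\bm u')$.

Now \eqref{eq:step} follows from \eqref{eq:pyth}. It shows that $\hat G^n\to G_{\bm u'}$, which gives the last two claims. The same reasoning shows that every maximizer has the Gibbs state $G_{\bm u'}$. By Lemma \ref{lem:gibbs}(b), this state determines $u_i'$ up to a constant.
\end{proof}

\subsection{A first convergence rate}

We use the Bures distance $d(\rho,\rho')=\inf\{\|\xi-\xi'\|_2:\xi\xi^*=\rho,\ \xi'\xi'^*=\rho'\}$. It is a metric that decreases under partial traces and is continuous in trace norm, and $d^2$ is jointly convex. Also $d(\rho,\rho')^2\le S(\rho|\rho')$. For Hermitian matrices $w$, the definition gives
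\begin{equation}\label{eq:bures}
\begin{aligned}
|\Tr w(\rho-\rho')|&\le(\|w\|_\rho+\|w\|_{\rho'})\,d(\rho,\rho'),\\
\Tr w(\rho-\rho')&\le2\|w\|_\rho\,d(\rho,\rho')\qquad\text{if }w\ge0.
\end{aligned}
\end{equation}
The second line uses the convexity of $\xi\mapsto\Tr(\xi^*w\xi)$.

\begin{lemma}\label{lem:gap}
In finite dimensions, let all $u_i$ be regular, and let $\rho$ be a faithful state with marginals $\rho_i$. Then
\[
\fD^1(\bm\gamma)-\tD(\bm u)\le S(\rho|G_{\bm u})+6\omega\sum_id(\rho_i,\gamma_i).
\]
\end{lemma}

\begin{proof}
Put $\bm\rho=(\rho_i)_i$. We first prove the Lipschitz estimate
\begin{equation}\label{eq:lip}
|\fF^1(\bm\gamma)-\fF^1(\bm\rho)|\le4\omega\sum_id(\rho_i,\gamma_i).
\end{equation}
The function $\bm\gamma\mapsto\fF^1(\bm\gamma)+\sum_i\Tr(\gamma_i\log\gamma_i)$ is convex. By duality, its subgradients at faithful marginals are the tuples $(u_i^1+\log\gamma_i)_i$ with $\bm u^1$ optimal, and these are unique modulo constants. So $\fF^1$ is differentiable along the segment $\bm\gamma(t)=(1-t)\bm\rho+t\bm\gamma$. Its derivative is $\sum_i\Tr u_i(t)(\gamma_i-\rho_i)$, where $\bm u(t)$ is optimal for $\bm\gamma(t)$. By \eqref{eq:regular}, $\|u_i(t)\|_{\rho_i}\le\omega(1-t)^{-1/2}$ and $\|u_i(t)\|_{\gamma_i}\le\omega t^{-1/2}$. Using \eqref{eq:bures} and integrating in $t$ gives \eqref{eq:lip}.

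Since $S(\rho|\go)\ge S(\rho|\bigotimes_i\rho_i)$, we have $\tF(\rho)\ge\fF^1(\bm\rho)$. Hence \eqref{eq:identity} yields
\[
\fD^1(\bm\gamma)-\tD(\bm u)\le S(\rho|G_{\bm u})+\fF^1(\bm\gamma)-\fF^1(\bm\rho)+\sum_i\Tr(-u_i)(\gamma_i-\rho_i).
\]
Conclude with \eqref{eq:lip} and the second line of \eqref{eq:bures}.
\end{proof}

If $\bm u$ is regular in infinite dimensions, its compressions are regular for the truncated problem with $\omega$ replaced by $\omega+o(1)$. So Lemma \ref{lem:gap} applies to $\tD_n$, and \eqref{eq:values} lets us pass to the limit.

\begin{proof}[Proof of Theorem \ref{theo:sink}(ii)]
Fix $k\ge1$. Let $\bm u^{k,j}$ be the potentials after $j$ steps of the next iteration, so that $\bm u^{k,0}=\bm u^{(k)}$. They may all be taken regular. Put $G^j=G_{\bm u^{k,j}}$ and $\Delta_k=\delta_k-\delta_{k+1}$.

By Lemma \ref{lem:step}, $\sum_jd(G^j,G^{j-1})^2\le\Delta_k$ and $\tP_iG^i=\gamma_i$. Therefore $d(\tP_iG^0,\gamma_i)\le\sqrt{i\Delta_k}$ for $i<N$, while $\tP_NG^0=\gamma_N$. Apply Lemma \ref{lem:gap} to the truncated problem with $\rho=G_{\bm u^{(k)},n}$ and let $n\to\infty$. This gives
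\[
\delta_k\le6\omega\sum_{i<N}\sqrt{i\Delta_k}\le4\omega N^{3/2}\sqrt{\Delta_k}.
\]
With $M=16N^3\omega^2$ we get $0\le\delta_{k+1}\le\delta_k-\delta_k^2/M$. Hence $\delta_1\le M$ and $1/\delta_{k+1}\ge1/\delta_k+1/M$, so $\delta_k\le M/k$. The other two inequalities are Pinsker's inequality and \eqref{eq:weak}.

The regular potentials $\bm u^{(k)}$ are precompact for entrywise convergence. As in Lemma \ref{lem:usc}, every limit point maximizes $\tD$. Along a convergent subsequence, $u_i^{(k)}\gamma_i^{1/2}$ converges weakly in the Hilbert--Schmidt class, so $\Tr(u_i^{(k)}\gamma_i)$ converges to the corresponding trace. The last claim now follows from Theorem \ref{theo:dual}(ii).
\end{proof}

\subsection{The logarithmic improvement}\label{sec:log}

To gain the logarithm we apply Lemma \ref{lem:gap} with a better state $\rho$. The key observation is that exchanging subsystems between two copies of a Gibbs state changes its logarithm only by a bounded operator. The next lemma makes use of this. All spaces are finite-dimensional until the end of the proof of Proposition \ref{prop:round}.

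\begin{lemma}\label{lem:transfer}
Let $G=O^2$, $G'=O'^2$ and $\sigma$ be faithful states, with $O,O'>0$ and $\|\log G-\log G'\|\le b$. Put $V=\log\sigma-\log G$ and $\psi=S(G|\sigma)$, and suppose that $\|V\|_G,\|V\|_{G'}\le\nu$. Then, for every matrix $X$ and all $R,M\ge1$,
\[
|\Tr(VO'XO')|\le C_b\Big[\frac\nu R\|O'X\|_2+\nu e^{R-M/4}\|X\|+e^R\sqrt\psi\,\big(M\|XO'\|_2^2+\nu\|X\|\,\|XO'\|_2\big)^{1/2}\Big].
\]
\end{lemma}

\begin{proof}
Take the spectral decompositions $K=-\log G=\sum_r\kappa_rE_r$ and $K'=-\log G'=\sum_s\kappa'_sE'_s$. For a function $f$ put
\[
f[Y]=\sum_{r,s}f(\kappa_r-\kappa_s')E_rYE_s'.
\]
If $f(y)=\int\hat f(t)e^{ity}\,dt$, then $f[Y]=\int\hat f(t)e^{itK}Ye^{-itK'}dt$. In particular $\|f[Y]\|\le\|\hat f\|_{L^1}\|Y\|$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and put $\chi_R(y)=\chi(y/R)$.

Let $F=\chi_R[1]$. Since $\|e^{itK}e^{-itK'}-1\|\le b|t|$, we have $\|1-F\|\le Cb/R$. Also $FO'=Of[1]$ for $f(y)=\chi_R(y)e^{y/2}$, and $\|\hat f\|_{L^1}\le C\|f\|_{H^1}\le Ce^R$. With $X'=f[1]X$ we get
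\[
\Tr(VO'XO')=\Tr\big(O'V(1-F)O'X\big)+\Tr(VOX'O').
\]
The first term is at most $Cb\nu R^{-1}\|O'X\|_2$ in modulus.

Split $X'=X_0+X_++X_-$, where $X_0=\chi_M[X']$ and $X_\pm=\big((1-\chi_M)1_{\{\pm y>0\}}\big)[X']$. Comparing the weights $e^{-\kappa_r}$ and $e^{-\kappa_s'}$ gives
\[
\|OX_+\|_2\le e^{-M/4}\|X'O'\|_2,\qquad\|X_-O'\|_2\le e^{-M/4}\|OX'\|_2.
\]
Pairing these with $O'V$ and $VO$ respectively, we see that $X_\pm$ contribute at most $C\nu e^{R-M/4}\|X\|$.

The remaining term is $\langle\eta,VO\rangle$ with $\eta=O'X_0^*$. We have
\[
\|\eta\|_2\le Ce^R\|XO'\|_2,\qquad\|V\eta\|_2\le C\nu e^R\|X\|,\qquad\|K\eta-\eta K\|_2\le(b+M)\|\eta\|_2.
\]
For $x=x_{\sigma,G}$ we have $x\eta=V\eta-(K\eta-\eta K)$ and $\langle\eta,x_-\eta\rangle\le\|\eta\|_2\|x\eta\|_2$. Lemma \ref{lem:CS} finishes the proof.
\end{proof}

\begin{prop}\label{prop:round}
There are $\Delta_*,C>0$, depending only on $N$ and $\omega$, with the following property. Let $0<\Delta\le\Delta_*$. Let $\Gamma^0,\dots,\Gamma^N$ be Gibbs states for $H$ such that the potentials of $\Gamma^j$ and $\Gamma^{j-1}$ differ only in the $j$-th component. Suppose there are faithful states $\hat\Gamma^j$ with $S(\hat\Gamma^j|\Gamma^{j-1})\le\Delta$ and $S(\hat\Gamma^j|\Gamma^j)\le\Delta^2$. Then there is a faithful state $\rho$ with
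\[
S(\rho|\Gamma^0)+\sum_{j=1}^Nd(\tP_j\rho,\tP_j\Gamma^j)\le C\sqrt{\frac{\Delta}{\log(1/\Delta)}}.
\]
\end{prop}

\begin{proof}
Implicit constants depend only on $N$ and $\omega$, and $\Delta$ is small. Put
\[
L=\log\frac1\Delta,\quad\beta=\sqrt{\frac\Delta L},\quad\theta=\frac1L,\quad a=\Delta^{1/8},\quad R=\frac L{100N},\quad\Lambda=e^R.
\]
Thus $\Lambda^N=\Delta^{-1/100}$. Write $\Gamma=\Gamma^0$, $\Omega_j=(\Gamma^j)^{1/2}$, $\Omega=\Omega_0$ and $\hat\Omega_j=(\hat\Gamma^j)^{1/2}$. The hypotheses give $\|\hat\Omega_j-\Omega_j\|_2\le\Delta$ and $\|\Omega_j-\Omega\|_2\lesssim\sqrt\Delta$.

\smallskip\noindent\emph{Step 1: bounded multipliers.} We construct matrices $X_j$ with
\begin{equation}\label{eq:X}
\|1+X_j\|\le\Lambda,\qquad\|\Omega_{j-1}(1+X_j)-\Omega_j\|_2\lesssim\beta,\qquad\|X_j\Omega\|_2\lesssim\Lambda\sqrt\Delta.
\end{equation}
Take the spectral decompositions $\Gamma^{j-1}=\sum_rp_rE_r$ and $\hat\Gamma^j=\sum_sq_sE_s'$. Put $y=y_{rs}=\log(q_s/p_r)$ and $\mu=\mu_{rs}=p_r\Tr(E_rE_s')$. Then $\sum\mu\,(ye^y-e^y+1)=S(\hat\Gamma^j|\Gamma^{j-1})\le\Delta$, and so
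\[
\sum\mu\,(e^{y/2}-1)^2\le\Delta,\qquad\sum_{y>R}\mu\,e^y\le\frac\Delta{R-1}.
\]
Define $1+X_j=\sum_{r,s}g(y_{rs})E_rE_s'$ with $g(y)=e^{R/2}e^{-|y-R|/2}$. Since $e^{-|y|/2}$ is the Fourier transform of a probability measure, $\|1+X_j\|\le e^{R/2}$. We have $g=e^{y/2}$ for $y\le R$ and $0\le g\le e^{R/2}$ everywhere. The matrices $E_rE_s'$ are mutually orthogonal, so
\[
\|\Omega_{j-1}(1+X_j)-\hat\Omega_j\|_2^2=\sum\mu\,(g-e^{y/2})^2\le\frac\Delta{R-1},\qquad
\|X_j\hat\Omega_j\|_2^2=\sum\mu\,e^y(g-1)^2\le2\Lambda\Delta.
\]
This gives \eqref{eq:X}.

\smallskip\noindent\emph{Step 2: separating large and small multipliers.} Let $Q$ be the spectral projection of $\sum_jX_j^*X_j$ for $(a^2,\infty)$, and put $\bar Q=1-Q$. By \eqref{eq:X},
\[
m:=\Tr(\Gamma Q)\lesssim\Lambda^2\Delta^{3/4},\qquad\|X_j\bar Q\|\le a,\qquad\|X_j\bar Q\Omega\|_2^2\le\sum_i\|X_i\Omega\|_2^2\lesssim\Lambda^2\Delta.
\]
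Put $Y_0=1$, $Y_j=(1+X_1)\cdots(1+X_j)$ and $e_j=\Omega_j-\Omega Y_j$. Then $\|e_j-e_{j-1}(1+X_j)\|_2\lesssim\beta$. By induction $\|e_j\|_2\lesssim\Lambda^j\beta$. Since $a\Lambda^N\le1$, a second induction gives $\|e_j\bar Q\|_2\lesssim\beta$. Consequently the matrices $B_j=(Y_j-1)\bar Q=\sum_{i\le j}Y_{i-1}X_i\bar Q$ satisfy
\begin{equation}\label{eq:B}
\|B_j\|\lesssim\Lambda^Na,\qquad\|B_j\Omega\|_2\lesssim\Lambda^N\sqrt\Delta,\qquad\|\Omega B_j\|_2\lesssim\sqrt\Delta.
\end{equation}
For the last bound, note that $\Omega B_j=(\Omega_j-\Omega-e_j)\bar Q$. Now set
\[
\xi_j=\Omega(\bar Q+B_j)+\Omega_{j-1}(1+X_j)Q.
\]
Then $\|\xi_j-\Omega_j\|_2\lesssim\beta$, so $t_j:=\|\xi_j\|_2^2=1+O(\beta)$. Since $B_j=B_j\bar Q$,
\begin{equation}\label{eq:split}
\xi_j\xi_j^*=\Omega\bar Q\Omega+\Sigma_j+\Omega(B_j+B_j^*+B_jB_j^*)\Omega,\qquad\Sigma_j:=\xi_jQ\xi_j^*.
\end{equation}
Here $0\le\Sigma_j\le\Lambda^2\Gamma^{j-1}$ and $s_j:=\Tr\Sigma_j\lesssim m+\Delta\lesssim\Delta^{7/10}$.

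\smallskip\noindent\emph{Step 3: the state $\rho$.} By Theorem \ref{theo:dual}, there is a Gibbs state $\rho$ for $H$ with marginals
\[
\rho_j=(1-\theta)\,t_j^{-1}\,\tP_j(\xi_j\xi_j^*)+\theta\,\tP_j\Gamma.
\]
Joint convexity gives $d(\rho_j,\tP_j\Gamma^j)^2\lesssim\beta^2+\theta\Delta\lesssim\beta^2$. It remains to prove $S(\rho|\Gamma)\lesssim\beta$.

Write $\Gamma=z^{-1}\exp(-\bigoplus_jA_j-H)$ with $\Tr e^{-A_j}=1$. Then $e^{-\omega}\le z\le1$, so $\|\log\Gamma+\bigoplus_jA_j\|\le\omega$. Proposition \ref{prop:apriori}, with $B=\omega-H-\log z$, gives $\|A_j+\log\tP_j\Gamma\|_\Gamma\le3\omega$. Represent $\rho$ in the same way by matrices $A_j'$. As $\rho_j\ge\theta\tP_j\Gamma$, we get $\|A_j'+\log\rho_j\|_\Gamma\le3\omega\sqrt L$. The inequality $x^2\le e^x+e^{-x}$, for $x=x_{\rho_j,\tP_j\Gamma}$, gives
\[
\|\log\rho_j-\log\tP_j\Gamma\|_\Gamma^2\le1+\Tr\big((\tP_j\Gamma)^2\rho_j^{-1}\big)\le1+L.
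\]
Hence $\|A_j-A_j'\|_\Gamma\lesssim\sqrt L$. Put $v_j=A_j-A_j'-\Tr(\Gamma(A_j-A_j'))$ and $\psi=S(\Gamma|\rho)$. Then
\[
V:=\log\rho-\log\Gamma=\bigoplus_jv_j-\psi,\qquad\|v_j\|_\Gamma\lesssim\sqrt L,\qquad0\le\psi\lesssim\sqrt L.
\]
Since $\Tr(v_j\Gamma)=0$,
\begin{equation}\label{eq:Srho}
S(\rho|\Gamma)=\Tr(V\rho)=-\psi+(1-\theta)\sum_jt_j^{-1}\Tr(v_j\xi_j\xi_j^*).
\end{equation}

\smallskip\noindent\emph{Step 4: the three terms of \eqref{eq:split}.} Every state $\tau$ satisfies $\Tr(V\tau)\le S(\tau|\Gamma)$. Taking $\tau=\Omega\bar Q\Omega/(1-m)\le\Gamma/(1-m)$ gives $\sum_j\Tr(v_j\Omega\bar Q\Omega)\le\psi+m$. Each summand equals $-\Tr(v_j\Omega Q\Omega)=O(\sqrt{Lm})=O(1)$. Therefore
\begin{equation}\label{eq:t1}
\sum_jt_j^{-1}\Tr(v_j\Omega\bar Q\Omega)\le\psi+C\beta.
\end{equation}

Next let $\tau=\Sigma_j/s_j$, assuming $s_j>0$. The states $\Gamma^{j-1}$ and $\Gamma$ share the matrix $A_j$. By monotonicity under the partial trace,
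\[
\Tr(A_j-A_j')\tau\le S(\tP_j\tau|e^{-A_j})\le S(\tau|\Gamma^{j-1})+\omega\le\log(\Lambda^2/s_j)+\omega.
\]
Hence
\begin{equation}\label{eq:t2}
\Tr(v_j\Sigma_j)\le s_j\big(\log(\Lambda^2/s_j)+C\sqrt L\big)\lesssim\beta.
\end{equation}

By \eqref{eq:B}, $|\Tr(v_j\Omega B_jB_j^*\Omega)|\lesssim\sqrt L\,\Lambda^Na\sqrt\Delta\lesssim\beta$. To estimate $\Tr(v_j\Omega B_j\Omega)$, we work on $\fh\otimes\fh$. Let $W$ exchange the two copies of $\fh_i$ for every $i\ne j$. Apply Lemma \ref{lem:transfer} with
\[
G=\Gamma\otimes\Gamma,\qquad G'=WGW,\qquad\sigma=\rho\otimes\Gamma,\qquad X=W(B_j\otimes1)W,\qquad M=8L.
\]
The one-body terms in $\log G-\log G'$ cancel, so $b=2\omega$ is admissible. The states $G$ and $G'$ have the same one-body marginals, so we can take $\nu\lesssim\sqrt L$. The trace estimated in the lemma equals $\Tr(v_j\Omega B_j\Omega)-\psi\Tr(\Gamma B_j)$. By \eqref{eq:B} and Young's inequality,
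\begin{equation}\label{eq:t3}
\begin{aligned}
|\Tr(v_j\Omega B_j\Omega)|&\le C\Lambda^Na\,\psi+C\beta+C\Lambda^{2N}\sqrt\psi\,\big(La\sqrt\Delta\big)^{1/2}\\
&\le\frac{\theta\psi}{4N}+C\beta+CL^2\Lambda^{4N}a\sqrt\Delta\le\frac{\theta\psi}{4N}+C'\beta.
\end{aligned}
\end{equation}
Insert \eqref{eq:t1}--\eqref{eq:t3} into \eqref{eq:Srho} and use $t_j^{-1}\le2$. We obtain
\[
S(\rho|\Gamma)\le-\psi+(1-\theta)(1+\theta)\psi+C\beta\le C\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sink}(iii)]
Let $k\ge1$ and $\Delta_k<\Delta\le\Delta_*$. By \eqref{eq:step}, the states $\Gamma^j=G_{\bm u^{k,j},n}$ satisfy the hypotheses of Proposition \ref{prop:round} for large $n$. Moreover $d(\tP_j\Gamma^j,\gamma_j^n)\to0$. Insert the resulting $\rho$ into Lemma \ref{lem:gap} and let $n\to\infty$. This gives
\[
\delta_k\le C\sqrt{\Delta/\log(1/\Delta)}.
\]
Now let $k$ be large and $\delta_k>0$. Some $l\in[k,2k)$ has $\Delta_l\le\delta_k/k$. By (ii), the number $\Delta=2\delta_k/k$ is at most $\min(\Delta_*,1/k)$. Hence $\delta_{2k}\le\delta_l\le C\sqrt{\delta_k/(k\log k)}$. So $y_k=\delta_k\,k\log k$ satisfies $y_{2k}\le C\sqrt{y_k}$, and is therefore bounded along the powers of two. Since $\delta_k$ is non-increasing, the claim follows.
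\end{proof}

\subsection{A two-qubit example}

Let $h=\omega/2$ and
\[
H=-h\big(|00\rangle\langle11|+|11\rangle\langle00|\big),\qquad\gamma_1=\operatorname{diag}(1-p,p),\qquad\gamma_2=\operatorname{diag}(1-q,q).
\]
Here constants may depend on $h$, and $p=\ell^{-2}$ with $\ell$ large. Diagonal potentials give Gibbs states with diagonal marginals. Hence the optimal potentials, and the Sinkhorn iterates started at $0$, are diagonal.

Up to constants, write $\log\gamma_1+u_1=\operatorname{diag}(0,-a)$ and $\log\gamma_2+u_2=\operatorname{diag}(0,-b)$. Then
\[
\tD=\mathrm{const}-pa-qb-\log\big(e^{-a}+e^{-b}+z(a+b)\big),\qquad z(s)=2e^{-s/2}\cosh\sqrt{h^2+s^2/4}\ge1.
\]
The function $\mu=-z'/z$ is positive and decreasing, with $\mu(0)=\frac12$. Explicitly, $\mu(s)=\frac12-\frac s{4r}\tanh r$ with $r=\sqrt{h^2+s^2/4}$. It follows that $y=\mu^{-1/2}$ is increasing, and that $y(s)=s/h+o(1)$ and $y'(s)\to1/h$ as $s\to\infty$. With $s=a+b$, optimality in $a$ and in $b$ read respectively
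\begin{equation}\label{eq:EL}
\mu(s)=p+\frac{pe^{-b}-(1-p)e^{-a}}{z(s)},\qquad\mu(s)=q+\frac{qe^{-a}-(1-q)e^{-b}}{z(s)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take $q=p$. By symmetry and uniqueness, the maximizer has $a=b$. Then \eqref{eq:EL} gives $\mu(2a)\le p$, so $a\ge(\frac12-o(1))h\ell$. The eigenvalues of $u_1$ differ by $a-O(\log\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sink}(iv)]
Given a large $k$, put $h\ell=40\log k$, $\eta=1/(100k)$ and $q=(1-\eta)p$. Let $(a_j,b_j)$ be the iterates, so that $e^{-b_0}=q/(1-q)$.

If $b\ge0$, the first equation in \eqref{eq:EL} gives $\mu(s)\le2p$. Then $s>0$, so $z(s)\le z(0)$, and the same equation gives $e^{-a}\le Cp$. The second equation is symmetric. By induction, $e^{-a_j},e^{-b_j}\le Cp$ for all $j$.

Put $s_j=a_{j+1}+b_j$ and $s_j'=a_{j+1}+b_{j+1}$. By \eqref{eq:EL},
\[
y(s_j)\ge\ell(1-e^{-b_j}),\qquad\mu(s_j')\ge p\,(1-\eta-\ell^2e^{-b_{j+1}}).
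\]
Suppose that $b_{j+1}\ge2\log k+1$. Then $\ell^2e^{-b_{j+1}}\le\eta$, so $y(s_j')\le\ell(1+2\eta)$ and
\[
b_{j+1}-b_j=s_j'-s_j\le2h\ell\,(2\eta+e^{-b_j}).
\]
The right side is at most $1$, because $e^{-b_j}\le Cp$. Hence $b_j\ge2\log k$. So $e^{-b_j}\le\eta$, and in fact $b_{j+1}-b_j\le6h\ell\eta$. Since $b_0=O(\log\ell)$, for all $j\le k$ we obtain
\[
b_j\le2\log k+1+6h\ell\eta k\le h\ell/8.
\]
Therefore $a_k=s_{k-1}-b_{k-1}\ge\frac34h\ell$. Compare $(a_k,b_k)$ with $(a_k-t,b_k+t)$ for $t=h\ell/2$. The value of $z$ is unchanged, so
\[
\delta_k\ge(p-q)t-e^{-(a_k-t)}\ge\frac{h^2}{8000\,k\log k}-k^{-10}.
\]
Finally, in finite dimensions \eqref{eq:identity} gives $\delta_k=S(\Gamma^1|\Gamma^{(k)})$.
\end{proof}

\section{Bosons and fermions}\label{sec:sym}

We prove Theorem \ref{theo:sym}. Lemmas \ref{lem:energy} and \ref{lem:gibbs} hold on $\fh_\pm$ with the same proofs. Replacing each $h_i$ by $\sum_jh_j$, we may assume $h_i=h$, and likewise $g_i=g$. Let $a^*(\phi)$ and $a(\phi)$ be the creation and annihilation operators. A state $\Gamma$ on $\fh_\pm$ satisfies $\Tr(\Gamma a^*(\phi)a(\phi))=N\langle\phi,(\tP_1\Gamma)\phi\rangle$.

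For fermions and $\|\phi\|=1$, the operator $a^*(\phi)a(\phi)$ is a projection different from the identity. As $G_{\bm u}$ is faithful on $\fh_-$, all eigenvalues of its marginal are less than $1/N$. This proves the last assertion of the theorem. In the fermionic case we assume from now on that $\pi_k:=N\lambda_k<1$ for all $k$.

\subsection{A reference coupling}

\begin{lemma}\label{lem:ref}
There is a faithful state $\Xi$ on $\fh_\pm$, diagonal in the occupation number basis, with marginal $\gamma$ and with $\Xi\le C\gamma^{\otimes N}$.
\end{lemma}

\begin{proof}
For bosons, take the law of the occupation numbers of $N$ independent samples from $(\lambda_k)$. Then $C=N!$ works.

For fermions we use Sampford's sampling design \cite{Sam}. For a set $I\subset\mathbb N$ with $N$ elements, put
\[
P(I)=\prod_{k\in I}\frac{\pi_k}{1-\pi_k},\qquad W(I)=P(I)\sum_{k\in I}(1-\pi_k)=P(I)\sum_{k\notin I}\pi_k.
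\]
If $j\notin I$, $k\in I$ and $I'=I\cup\{j\}\setminus\{k\}$, then $\pi_j(1-\pi_k)P(I)=(1-\pi_j)\pi_kP(I')$. Summing over $(I,k)$ gives
\[
\pi_j\sum_{I\not\ni j}W(I)=(1-\pi_j)\sum_{I\ni j}W(I).
\]
So under the probability distribution proportional to $W$, the index $j$ lies in $I$ with probability $\pi_j$. Let $\Xi$ be the corresponding mixture of Slater determinants. Since $\sup_k\pi_k<1$, we have $0<W(I)\le C\prod_{k\in I}\lambda_k$.
\end{proof}

Redefine $\gamma^n$ as the marginal of $\Xi_n$. It is diagonal, converges entrywise to $\gamma$, and satisfies $\gamma^n\le2\gamma$ for large $n$. So Lemma \ref{lem:usc} remains valid. As in Section \ref{sec:trunc}, now with $\rho=\Xi_n$, the functional $\tD_n(u)=N\Tr(u\gamma^n)-\log Z_n(u)$ has a maximizer $u^n$. We normalize it by $Z_n(u^n)=1$. Its Gibbs state $G^n$ has marginal $\gamma^n$, and
\begin{equation}\label{eq:symbounds}
N\Tr(u^n\gamma^n)=\tF(G^n)\ge-C,\qquad S(\Xi_n|G^n)=\tF(\Xi_n)-\tF(G^n)\le C.
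\end{equation}

\subsection{Proof of Theorem \ref{theo:sym}}

\noindent\emph{Step 1: each entry of $u^n$ is bounded.} Fix $m>N$. There is $c_m>0$ such that $\Xi_n\ge c_m|\Psi\rangle\langle\Psi|$ for all $n\ge m$ and all unit vectors $\Psi\in\fh_\pm\cap\ran\Pi_m$. Write $\Xi_n$ as a mixture of $|\Psi\rangle\langle\Psi|$ and another state. The entropy of mixing is at most $\log2$, so \eqref{eq:symbounds} gives
\[
0\le c_m\langle\Psi,-\log G^n\,\Psi\rangle\le C+\log2.
\]
Thus the compression of $\bigoplus_iu^n$ to $\fh_\pm\cap\ran\Pi_m$ is bounded in $n$. For $m>N$, this compression determines the leading $m\times m$ block of $u^n$ linearly.

\smallskip\noindent\emph{Step 2: an operator bound.} Let $b_n$ be Hermitian matrices with $H_n\le\bigoplus_ib_n$, each entry of which is bounded in $n$. We claim that
\begin{equation}\label{eq:symupper}
\tilde u:=u^n-b_n\le C.
\end{equation}
Choose $I\subset\{1,\dots,2N\}$ with $N-1$ elements. Let $\Theta$ be the normalized $(N-1)$-particle vector in which each $e_j$, $j\in I$, is occupied once. Let $Q$ be the projection onto the span of the $e_k$ with $k\le n$ and $k\notin I$.

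The map $J\phi=a^*(\phi)\Theta$ is an isometry on $\ran Q$, and $|J\phi\rangle\langle J\phi|\le a^*(\phi)a(\phi)$. Hence $J^*G^nJ\le2N\,Q\gamma Q$. On $\ran Q$, Jensen's inequality then gives
\[
\log(2N)+\log\gamma\ge J^*(\log G^n)J\ge\log\gamma+Q\tilde uQ+\sum_{j\in I}(\log\lambda_j+\tilde u_{jj}).
\]
By Step 1, there is $C_0$ such that $w_0=C_0-\tilde u$ satisfies $Qw_0Q\ge0$ for every choice of $I$.

Let $\phi$ be orthogonal to $e_1,\dots,e_{2N}$. For $j\le2N$, choose $I\not\ni j$. Positivity and Step 1 give $|\langle e_j,w_0\phi\rangle|^2\le C\langle\phi,w_0\phi\rangle$. So for every $f$ in the span of $e_1,\dots,e_{2N}$,
\[
\langle f+\phi,w_0(f+\phi)\rangle\ge\langle\phi,w_0\phi\rangle-C\|f\|\langle\phi,w_0\phi\rangle^{1/2}-C\|f\|^2\ge-C'\|f\|^2.
\]
This proves \eqref{eq:symupper}.

\smallskip\noindent\emph{Step 3: duality and uniqueness.} Take $b_n$ to be the compression of $h$. By \eqref{eq:symbounds} and \eqref{eq:symupper}, $w^n=b_n+C-u^n$ is non-negative and $\Tr(w^n\gamma^n)$ is bounded. Lemma \ref{lem:usc} and the chain \eqref{eq:chain} now give (i), (iii) and the existence of a maximizer.

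Uniqueness follows as in Section \ref{sec:unique}, with $e^{itX}$ acting on all factors. That argument shows that the difference $v$ of two normalized maximizers commutes with $\gamma$, and that $\bigoplus_iv$ vanishes on $\cD\cap\fh_\pm$. So any $N$ eigenvalues of $v$ with distinct indices add up to zero, and $v=0$.

\smallskip\noindent\emph{Step 4: regularity.} Under (A2), take $b_n=g_n^{1/2}$ as in Section \ref{sec:exist}, and put $w=b_n+C-u^n\ge0$. On the full tensor product,
\[
G^n\big(\log G^n-\log(\gamma^n)^{\otimes N}\big)=G^n\Big(B-\bigoplus_iw\Big),\qquad B=\bigoplus_i\big(b_n+C+\log\gamma-\log\gamma^n\big)-H_n.
\]
The inequality $t^2\le e^t+e^{-t}$ and the bound $\gamma^n\le2\gamma$ give $\|\log\gamma-\log\gamma^n\|_{\gamma^n}^2\le3$. Hence $\|B\|_{G^n}$ is bounded in $n$. Let $w_i$ denote $w$ acting on the $i$-th factor. Since $w_1w_i\ge0$, Lemma \ref{lem:kim} gives
\[
\|w\|_{\gamma^n}^2\le\sum_i\Tr(w_1G^nw_i)\le\Real\Tr(w_1G^nB)\le\|w\|_{\gamma^n}\|B\|_{G^n}.
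\]
Thus $\|u^n\|_{\gamma^n}$ is bounded. Fatou's lemma and Lemma \ref{lem:gibbs}(b) yield (iv). \qed

\end{document}
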